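\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}
\let\eps\varepsilon
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\C{\mathcal{C}}
\def\1{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}

\title[Universality for high-dimensional sandpiles]{Universality of the critical density for high-dimensional sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the abelian sandpile on $\Z^d$ with independent, identically distributed initial heights. It is known to stabilize if the mean height is less than $d$, and to explode if the mean height is greater than $2d-1$.

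We prove that in high dimensions the first of these bounds is asymptotically sharp, irrespective of the distribution. Every such sandpile with heights $O(d)$ and mean at least $d+O(\sqrt{d\log d})$ explodes, unless it is stable to begin with. Unbounded heights with second moment $O(d^2)$ are also covered, with a larger error term. In particular, the critical density for Poisson heights is $d+O(\sqrt{d\log d})$, and the `density conjecture' of self-organized criticality holds to leading order. The proof carries the nucleation mechanism of critical bootstrap percolation over to a setting with strong disorder and repeated toppling.
\end{abstract}

\maketitle

\section{Introduction}

Physicists expect the large-scale behaviour of a lattice model to be insensitive to most of its microscopic details. For monotone cellular automata with random initial conditions, this expectation has been confirmed. Bollob\'as, Smith and Uzzell~\cite{BSU} divided the planar models into three classes; Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS} found the order of the threshold for every model in the critical class; and Balister, Bollob\'as, Morris and Smith~\cite{BBMS,BBMSupper} extended the classification to all dimensions. A critical model looks frozen on moderate scales, but is eventually overrun by very rare `droplets', which grow by nucleating new layers on their faces.

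Much of the interest of this theory comes from the hope of applying it to the automata of statistical physics in which a bootstrap process is hidden; see the survey of Morris~\cite{Morris}. In this paper we prove a universality theorem for one of the best known of these, the sandpile of Bak, Tang and Wiesenfeld~\cite{BTW}.

The model is as follows. Each site $x\in\Z^d$ starts with $\eta(x)\in\{0,1,2,\dots\}$ grains. At each time step, every site with at least $2d$ grains \emph{topples}, sending one grain to each of its $2d$ neighbours. We say that $\eta$ \emph{stabilizes} if every site topples only finitely many times, and that it \emph{explodes} otherwise. We take the heights $\eta(x)$ to be independent and identically distributed (i.i.d.), and ask at what density explosion sets in. The basic result is due to Fey and Redig~\cite{FR} and Fey, Meester and Redig~\cite{FMR}.

\begin{theorem}[\cite{FMR,FR}]\label{th:old}
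Let $\eta$ be an i.i.d.\ sandpile on $\Z^d$. If\/ $\Ex[\eta(0)]<d$ then $\eta$ almost surely stabilizes, and if\/ $\Ex[\eta(0)]>2d-1$ then it almost surely explodes.
\end{theorem}

Theorem~\ref{th:old} holds for all ergodic initial laws, and in that generality neither bound can be improved~\cite{FR}. For independent heights much more has been predicted. The \emph{density conjecture}, which originates in the explanation of self-organized criticality given by Dickman, Mu\~noz, Vespignani and Zapperi~\cite{DMVZ}, identifies the threshold with the density $\zeta_d$ to which a large, slowly driven sandpile with open boundary converges. A formula of Levine and Peres~\cite{LP} gives $\zeta_d=d+o(1)$ as $d\to\infty$. As an exact statement about all i.i.d.\ laws the conjecture is false~\cite{FR}, and simulations of Fey, Levine and Wilson~\cite{FLW} indicate that it fails even for Poisson heights on $\Z^2$, although only by about $0.01\%$.

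As far as we know, no approximate form of the conjecture has been proved for $d\ge2$. Hough, Jerison and Levine~\cite{HJL} lowered the bound $2d-1$ in the plane by a small amount that depends on the law. Some special laws are known to explode at low density by comparison with bootstrap percolation~\cite{FLP,FR}. For instance, if $\eta$ takes both of the values $d$ and $2d$ and no others, then it explodes by Schonmann's theorem~\cite{Sch} on the $d$-neighbour model. That comparison uses the fact that \emph{every} height is at least $d$, and it leaves the factor of two in Theorem~\ref{th:old} untouched even for Poisson heights.

Our main theorem removes this factor in high dimensions. One must of course exclude sandpiles in which nothing ever topples.

\begin{theorem}\label{th:main}
There is an absolute constant $A$ such that the following holds for all integers $d\ge2$ and $M\ge 2d$. If $\eta$ is an i.i.d.\ sandpile on $\Z^d$ with $\Pr(\eta(0)\ge2d)>0$ and
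\begin{equation}\label{eq:hyp}
\Ex\big[\min\{\eta(0),M\}\big]\ge d+A\cdot\frac Md\cdot\sqrt{d\log d},
\end{equation}
then $\eta$ almost surely explodes.
\end{theorem}

The density of unstable sites may be arbitrarily small, and a constant proportion of the sites may be empty. Let $\lambda_c(\Z^d)$ be the supremum of those $\lambda$ for which the sandpile with Poisson heights of mean $\lambda$ stabilizes.

\begin{corollary}\label{co:main}
Let $d\ge 2$.
\begin{enumerate}
\item We have $d\le\lambda_c(\Z^d)\le d+O\big(\sqrt{d\log d}\,\big)$.
\item Let $\eta$ be i.i.d., with $\Pr(\eta(0)\ge2d)>0$ and $\Ex[\eta(0)^2]\le Cd^2$. Then $\eta$ almost surely stabilizes if\/ $\Ex[\eta(0)]<d$, and almost surely explodes if
\[
\Ex[\eta(0)]\ge d+C'd^{3/4}\sqrt{\log d},
\]
where $C'$ depends only on $C$.
\end{enumerate}
\end{corollary}

To deduce the corollary, take $M=2d$ for the first part. For the second, take $M=\lceil 2d^{5/4}\rceil$, and note that truncation at $M$ lowers the mean by at most $Cd^2/M$. Thus the threshold is $(1+o(1))\zeta_d$ for all of these laws. We have not tried to optimize $A$, and our results add to Theorem~\ref{th:old} only when $d$ is large.

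Two difficulties separate Theorem~\ref{th:main} from the theory of~\cite{BBMSupper,BDMS}. The first is disorder. Sites of low height obstruct growth, like the closed sites in the polluted bootstrap percolation of Gravner and McDonald~\cite{GM} (see also Gravner and Holroyd~\cite{GH}), but here about half of all sites may have height less than $d$. The second is that a single wave of topplings is not enough. Regions of low height absorb grains from each passing wave, and so change the environment met by the next.

The paper is organized as follows. Section~\ref{se:outline} contains an outline of the proof. In Section~\ref{se:orient} we solve a mean-field version of the problem, and in Section~\ref{se:defects} we show that the places where this solution is inaccurate are sparse. In Section~\ref{se:paths} we show how to get past these places, and in Section~\ref{se:nucleation} we carry out the nucleation argument and prove Theorem~\ref{th:main}. We finish with some open problems.

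\section{Outline of the proof}\label{se:outline}

Write $\Delta u(x)=\sum_{y\sim x}\big(u(y)-u(x)\big)$. Suppose that $\eta$ stabilizes, and let $\omega(x)$ be the number of times that $x$ topples. The only facts about the dynamics that we shall use are
\begin{equation}\label{eq:odometer}
\omega\colon\Z^d\to\{0,1,2,\dots\}\qquad\text{and}\qquad\eta+\Delta\omega\le2d-1.
\end{equation}
Let $\Gamma$ be the set on which $\omega$ is smallest. By~\eqref{eq:odometer}, each $x\in\Gamma$ has at least $\eta(x)+1$ neighbours in $\Gamma$. So if all heights are at least $d$, then from each point of $\Gamma$ one can walk forever inside $\Gamma$, in the direction of any given orthant. A set with so much freedom of movement cannot avoid a random set of positive density, and yet $\Gamma$ contains no unstable site. This is a dual form of the argument of van Enter~\cite{vE} and Schonmann~\cite{Sch}, and we extend it in three steps.

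\subsection{Phases and orientations}
Imagine that every site topples once per unit time, and that sites of initial height $c$ run ahead of schedule by $a_c$. We choose these `phases' so that, if ties are broken suitably, a site of any initial height expects to hold $d+\lambda$ grains just before it topples, where $\lambda$ is the mean height. The rules for breaking ties, which we call `orientations', take the place of the orthants, and $\Gamma$ becomes a level set of $\omega$ corrected by the phases. The phases are a mean-field analogue of the correctors of homogenization theory.

\subsection{Defects}
Since a site has many neighbours, the mean-field calculation is accurate except at a very sparse set of `defects'. However, arbitrarily large clusters of defects do occur, and $\omega$ may have deep wells there. We get past them by induction on their size. A path can dodge a cluster by keeping one of its coordinates almost fixed, unless it is repeatedly forced down to a lower level. In the latter case it loses so much height that it can afford to climb out of the well. Such multi-scale treatments of sparse errors go back to G\'acs~\cite{Gacs}; see also~\cite{DRS}.

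\subsection{Nucleation}
Finally, we show that paths in $\Gamma$ can be steered into a large block of unstable sites, which is impossible. To make progress in a given direction, a path has to leave a set of smaller dimension, and it can do so by induction. This is the counterpart of the growth of a droplet face by face in~\cite{BBMSupper,BDMS,BSU}. Working with paths spares us from constructing the droplet.

\subsection{Sprinkling}\label{se:sprinkle}
From now on $\eta$ is as in Theorem~\ref{th:main}, and $A$ is sufficiently large. By Theorem~\ref{th:old}, we may assume that the right-hand side of~\eqref{eq:hyp} is less than $2d$. Hence $M\le d^{3/2}$, and $d$ exceeds any given absolute constant.

For each site and each $n\in\{1,\dots,d\}$, independently give the site a \emph{mark of kind $n$} with probability $\delta$. A site is \emph{marked} if it has a mark of some kind.

\begin{lemma}\label{le:sprinkle}
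If $\delta>0$ is sufficiently small, then we may couple $\eta$ and the marks with an i.i.d.\ field $\xi\colon\Z^d\to\{0,\dots,M\}$, independent of the marks, so that $\eta\ge\xi$ everywhere, $\eta\ge2d$ at marked sites, and $\lambda:=\Ex[\xi(0)]\ge\Ex[\min\{\eta(0),M\}]-1$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\min\{\eta(0),M\}$, let $\mu^+$ be $\mu$ conditioned on $[2d,M]$, and let $\delta'$ be the probability that a site is marked. For small $\delta$ we have $\mu=\delta'\mu^++(1-\delta')\mu^-$, where $\mu^-$ is a probability measure that is dominated by $\mu^+$ and whose mean is within $1$ of that of $\mu$. At each site sample $\xi\le\xi^+$ with laws $\mu^-$ and $\mu^+$. Let $\min\{\eta,M\}$ equal $\xi^+$ at marked sites and $\xi$ elsewhere.
\end{proof}

\subsection{Definitions and notation}
We write $\|\cdot\|$ for the $\ell^\infty$-norm and $|\cdot|$ for the Euclidean norm. Distances, and the closed balls $B(x,r)$, refer to $\|\cdot\|$ unless stated otherwise. A \emph{path} takes nearest-neighbour steps and may repeat sites. A \emph{ray} is an infinite path that tends to infinity. We let $\C$ be the support of $\xi(0)$, and set
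\[
\pi_c:=\Pr(\xi(0)=c),\qquad m:=|\C|\le M+1,\qquad \kappa:=\lceil 3+M/2d\rceil\le 3M/d.
\]
We also fix
\[
\sigma:=\sqrt d,\qquad N:=40,\qquad L:=e^{d^2},\qquad r_0:=e^{d^3},\qquad r_{k+1}:=r_k^{10}.
\]

\section{Phases and orientations}\label{se:orient}

A \emph{type} is a triple $\tau=(c,e,c')$ with $c,c'\in\C$ and $e\in\{\pm e_1,\dots,\pm e_d\}$, and its \emph{reverse} is $\bar\tau=(c',-e,c)$. The step from a site $x$ to a neighbour $y$ has type $\tau(x,y):=(\xi(x),y-x,\xi(y))$. If $P$ is a set of types, then a \emph{$P$-path} (or \emph{$P$-ray}) is one all of whose steps have types in $P$.

\subsection{Phases}
Given $a\in\R^\C$, set $h(c,e,c'):=\lceil a_{c'}-a_c\rceil$, and let $E_*$ be the set of types $(c,e,c')$ with $a_{c'}-a_c\in\Z$. These are the ties. A \emph{weighting} is a function $\varphi$ from types to $[0,1]$ that vanishes outside $E_*$, satisfies $\varphi(\tau)+\varphi(\bar\tau)=1$ for $\tau\in E_*$, and is such that
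\begin{equation}\label{eq:balance}
c+\sum_{e,c'}\pi_{c'}\big(h(c,e,c')+\varphi(c,e,c')\big)=d+\lambda\qquad\text{for every }c\in\C.
\end{equation}

\begin{lemma}\label{le:phases}
There exists $a\in(\frac1m\Z)^\C$ such that $|h|\le\kappa-1$ and a weighting exists.
\end{lemma}

\begin{proof}
Let $G$ be the function that equals $t^2/2$ at each integer $t$ and is linear in between. It is even and convex, and its subdifferential is $\partial G(t)=[\lceil t\rceil-\frac12,\lfloor t\rfloor+\frac12]$. The convex function
\[
a\longmapsto d\sum_{c,c'}\pi_c\pi_{c'}G(a_{c'}-a_c)-\sum_c\pi_c(c-\lambda)a_c
\]
is unchanged when a constant is added to $a$, and grows quadratically modulo constants, so it has a minimizer $a$. There are therefore $s(c,c')\in\partial G(a_{c'}-a_c)$ with
\[
d\sum_{c'}\pi_{c'}\big(s(c',c)-s(c,c')\big)=c-\lambda\qquad\text{for every }c\in\C.
\]
Set $f(c,c'):=\frac12\big(1+s(c,c')-s(c',c)\big)$. Then $f(c,c')+f(c',c)=1$, and
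\begin{equation}\label{eq:f}
\lceil a_{c'}-a_c\rceil\le f(c,c')\le\lfloor a_{c'}-a_c\rfloor+1,\qquad c+2d\sum_{c'}\pi_{c'}f(c,c')=d+\lambda.
\end{equation}
Thus $\varphi=f-h$ is a weighting. By~\eqref{eq:f}, the quantity $a_c-\sum_{c'}\pi_{c'}a_{c'}$ is within $1/2$ of $(c-\lambda)/2d$. Hence $|a_{c'}-a_c|\le1+M/2d$, and so $|h|\le\kappa-1$. Finally, replace the distinct fractional parts of the $a_c$, in increasing order, by $0,\frac1m,\frac2m,\dots$. This changes neither $h$ nor $E_*$.
\end{proof}

Fix such an $a$ for the rest of the paper.

\subsection{Orientations}
We break ties using functions of the form $x\mapsto\<v,x\>+b_{\xi(x)}$. Accordingly, the \emph{increment} of a pair $(v,b)\in\R^d\times\R^\C$ on the type $(c,e,c')$ is $\<v,e\>+b_{c'}-b_c$.

A set $E$ of types can be viewed as a directed multigraph on $\C$ with edges labelled by vectors. Let $V(E)\subset\R^d$ be the linear span of the sums of the labels along its closed walks. By erasing loops in this multigraph, we see that
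\begin{equation}\label{eq:flat}
\text{every $E$-path from $x$ stays within distance $m-1$ of $x+V(E)$.}
\end{equation}

\begin{definition}\label{de:orient}
A \emph{partial orientation} is a pair $(D,E)$ of disjoint subsets of $E_*$, with $E$ closed under reversal, such that:
\begin{enumerate}
\item some weighting equals $1$ on $D$ and vanishes outside $D\cup E$;
\item some pair $(v,b)$ has negative increments on $D$ and zero increments on $E$.
\end{enumerate}
Its \emph{dimension} is $\dim V(E)$. A set $P$ is an \emph{orientation} if $(P,E)$ is a partial orientation of dimension zero for some $E$.
\end{definition}

Note that $(\emptyset,E_*)$ is a partial orientation. The next lemma says that the unresolved ties can be broken in any direction $v$. We allow $v$ to be perturbed, since we shall later need to round it.

\begin{lemma}\label{le:refine}
Let $(D,E)$ be a partial orientation, and let $v\in V(E)$ with $|v|=1$. There exists $b\in[0,2m]^\C$ with the following property. Let $0\ne v'\in V(E)$ and $b'\in\R^\C$, and suppose that every non-zero increment of $(v',b')$ on $E$ has the same sign as the corresponding increment of $(v,b)$. Let $E^-$ and $E'$ be the sets of types in $E$ on which the increment of $(v',b')$ is negative and zero, respectively. Then $(D\cup E^-,E')$ is a partial orientation of smaller dimension than $(D,E)$.
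\end{lemma}

\begin{proof}
Among the weightings as in Definition~\ref{de:orient}, choose $\varphi$ to minimize
\[
\sum_{(c,e,c')\in E}\pi_c\pi_{c'}\<v,e\>\varphi(c,e,c').
\]
By linear programming duality, applied to the constraints~\eqref{eq:balance}, there exists $b\in\R^\C$ such that $\varphi|_E$ minimizes $\sum_E\pi_c\pi_{c'}(\<v,e\>-2b_c)\varphi(c,e,c')$ subject only to $\varphi\ge0$ and $\varphi(\tau)+\varphi(\bar\tau)=1$. Comparing the coefficients of $\tau$ and $\bar\tau$, we find that $\varphi=1$ on the types in $E$ with negative increment under $(v,b)$, and $\varphi=0$ on those with positive increment. Any gap of length more than $2$ between consecutive values of $b$ may be shrunk to length $2$ without changing these signs, so we may take $b\in[0,2m]^\C$.

Now $\varphi$ witnesses the first condition for $(D\cup E^-,E')$. For the second, add a small positive multiple of $(v',b')$ to the pair that works for $(D,E)$. Summing increments along closed walks shows that $v'$ is orthogonal to $V(E')$, so the dimension has decreased.
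\end{proof}

Applying the lemma repeatedly, with $(v',b')=(v,b)$, we see that
\begin{equation}\label{eq:complete}
\text{for every partial orientation $(D,E)$ there is an orientation $P\subset D\cup E$.}
\end{equation}
Given an orientation $P$, the number of grains that $x$ would hold just before toppling is
\[
W_P(x):=\xi(x)+\sum_{y\sim x}\big(h+\1_P\big)\big(\tau(x,y)\big).
\]

\begin{lemma}\label{le:orient}
Let $P$ be an orientation. Then $\Ex[W_P(x)\mid\xi(x)]\ge d+\lambda-1$. Moreover, there is a function $\Psi_P\colon\Z^d\to\R$, depending on $\xi$, which decreases by at least $1$ at each step of a $P$-path, and satisfies $|\Psi_P(x)-\Psi_P(y)|\le L\|x-y\|$.
\end{lemma}

\begin{proof}
Let $(P,E)$ have dimension zero. For each $c,c'\in\C$ there is at most one $e$ with $(c,e,c')\in E$, since the difference of two such vectors lies in $V(E)$. Taking $\varphi$ as in Definition~\ref{de:orient}, it follows that replacing $\varphi$ by $\1_P$ decreases the left-hand side of~\eqref{eq:balance} by at most $1$. This proves the first assertion.

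The system of inequalities $\<v,e\>+b_{c'}-b_c\le-1$, for $(c,e,c')\in P$, is feasible. It therefore has a solution obtained by setting some variables to zero and solving a non-singular square subsystem with equality. By Cramer's rule and Hadamard's inequality, the coordinates of this solution have absolute value at most $2^{d+m}$. Since $(d+2)2^{d+m}\le L$, we may take $\Psi_P(x)=\<v,x\>+b_{\xi(x)}$.
\end{proof}

\section{Defects}\label{se:defects}

In this section we identify the sites near which $W_P$ is far below its mean, and show that they are sparse at all scales.

\subsection{Good sites}
For each orientation $P$, let
\[
S_0^P:=\big\{x\in\Z^d: W_P(x)<d+\lambda-1-20\kappa\sqrt{d\log d}\,\big\}.
\]
Given $\xi(x)$, the $2d$ terms of the sum defining $W_P(x)$ are independent and lie in $[-\kappa,\kappa]$. So Lemma~\ref{le:orient} and Hoeffding's inequality give $\Pr(x\in S_0^P)\le d^{-100}$.

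This is not small enough to start a multi-scale argument, so we first run a few rounds of a bootstrap process, in the spirit of~\cite{BBM}. Let $S^P_{t+1}$ be the set of sites with at least $\sigma$ neighbours in $S^P_t$. A site is \emph{$P$-good} if it lies in none of $S_0^P,\dots,S_{15}^P$. Say that a set is \emph{$s$-connected} if it is connected when points at $\ell^1$-distance at most $s$ are joined.

\begin{definition}
A site $x$ is a \emph{defect} if, for some orientation $P$, there is a set $X\subset S_0^P$ of $d^5$ sites, at pairwise $\ell^1$-distance at least $3$, such that $X\cup\{x\}$ is $50$-connected. We write $Z_0$ for the set of defects.
\end{definition}

\begin{lemma}\label{le:defect}
We have $\Pr(x\in Z_0)\le e^{-d^5}$. Moreover, if $x\notin Z_0$ and $P$ is an orientation, then $x\notin S_{16}^P$, and every path from $x$ that reaches distance $d^9$ contains a $P$-good site.
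\end{lemma}

\begin{proof}
There are at most $2^{2dm^2}\le2^{3d^4}$ orientations, and at most $2(e(3d)^{50})^{d^5}$ choices for $X$, by the usual bound on the number of connected sets. The events $\{y\in S_0^P\}$ for $y\in X$ are independent, and each has probability at most $d^{-100}$. The first assertion follows.

Next, observe that $x$ is a defect whenever there is a finite set $X'\subset S_0^P$ with $|X'|\ge9d^7$ and $X'\cup\{x\}$ $40$-connected. Indeed, a maximal subset of $X'$ with pairwise $\ell^1$-distances at least $3$ has at least $d^5$ elements, and is $44$-connected together with $x$, so it contains a suitable $X$.

Suppose that $x\in S_{16}^P$. A site at $\ell^1$-distance $j$ from $x$ has at most $j$ neighbours that are closer to $x$. So there are at least $(\sigma-16)^{16}$ geodesics of length $16$ from $x$ to $S_0^P$, of which at most $16!$ share an endpoint. Since $(\sigma-16)^{16}/16!\ge9d^7$, the endpoints form a set $X'$ as above. Similarly, suppose that a path from $x$ reaches distance $d^9$ without meeting a $P$-good site. Each of its sites is within $\ell^1$-distance $15$ of a point of $S_0^P$, and these points form such a set $X'$.
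\end{proof}

\subsection{Safe sites}
Define $Z_0\supset Z_1\supset\cdots$ as follows: a site $x\in Z_k$ belongs to $Z_{k+1}$ if $B(x,r_{k+1}/10)$ contains $N$ points of $Z_k$ at pairwise distance greater than $r_k$. Set $Y_k:=Z_k\setminus Z_{k+1}$.

\begin{lemma}\label{le:sparse}
Let $k\ge0$ and $x\in\Z^d$.
\begin{enumerate}
\item The event $\{x\in Z_k\}$ is determined by the restriction of $\xi$ to $B(x,r_k/5)$, and has probability at most $r_k^{-2^kd^2}$.
\item The set $Y_k\cap B(x,r_{k+1}/20)$ is covered by fewer than $N$ balls of radius $r_k$ with centres in $Y_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds for $k=0$ by Lemma~\ref{le:defect}. If it holds for $k$, then $\{x\in Z_{k+1}\}$ is determined within distance $r_{k+1}/10+r_k/5\le r_{k+1}/5$ of $x$, and by independence it has probability at most
\[
\big(r_{k+1}^d\cdot r_k^{-2^kd^2}\big)^{40}\le r_k^{-20\cdot2^kd^2}=r_{k+1}^{-2^{k+1}d^2}.
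\]
For the second part, take a maximal subset of $Y_k\cap B(x,r_{k+1}/20)$ with pairwise distances greater than $r_k$. If it had at least $N$ elements, then they would lie in $Z_{k+1}$.
\end{proof}

By the Borel--Cantelli lemma we may assume, here and below, that
\begin{equation}\label{eq:far}
\text{for every }x,\quad\dist(x,Z_k)>r_k^7\quad\text{for all sufficiently large }k.
\end{equation}
In particular, $Z_k=\bigcup_{j\ge k}Y_j$.

\begin{definition}
A site $x$ is \emph{$k$-safe} if $\dist(x,Y_j)>r_j^6$ for all $0\le j<k$, and \emph{safe} if it is $k$-safe for all $k$. Thus every site is $0$-safe.
\end{definition}

\subsection{Tests}
The following definition will let us keep track of probabilities in Section~\ref{se:nucleation}. The scales $R$ and $\rho$ always denote powers of $2$.

\begin{definition}
A \emph{test of rank $n$} is a family of events $F(x,R)$, for $x\in\Z^d$, such that:
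\begin{enumerate}
\item for some constant $C$, each $F(x,R)$ is determined by $\xi$ and the marks of kinds at most $n$ in $B(x,R^C)$;
\item $\sup_x\Pr(F(x,R)^c)$ decays faster than every power of $R$.
\end{enumerate}
The site $x$ \emph{passes at scale $R$} if $F(x,R')$ holds for all $R'\ge R$.
\end{definition}

The constants here may depend on $d$, $\delta$ and the law of $\xi$. The intersection of finitely many tests is a test, and almost surely every site passes a given test at some scale.

\begin{lemma}\label{le:path}
There is a test of rank $0$ with the following property. If $x$ passes at scale $\rho$ and $P$ is an orientation, then every ray from $x$ visits a safe, $P$-good site before leaving $B(x,\rho)$.
\end{lemma}

\begin{proof}
For $r_k\le\rho<r_{k+1}$, let $F(x,\rho)$ be the event that $\dist(x,Z_k)>\rho^7$, and for $\rho<r_0$ let it be empty. This is a test, by Lemma~\ref{le:sparse}. If $x$ passes at scale $\rho\in[r_k,r_{k+1})$, then $B(x,\rho)$ is at distance more than $r_j^6$ from $Z_j$ for every $j\ge k$.

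We claim that a path reaching distance $r_{j+1}$ from its starting point $y$ has a subpath that reaches distance $r_j$ from its own starting point, and stays at distance more than $r_j^6$ from $Y_j$. Indeed, by Lemma~\ref{le:sparse}, if $z\in B(y,r_j^8)$ is within $r_j^6$ of $Y_j$, then $\|z-y\|$ lies in one of $N$ fixed intervals of length $4r_j^6$. These miss some subinterval of $[0,r_j^8]$ of length $2r_j$, and the path crosses the corresponding annulus.

Apply the claim for $j=k-1,\dots,0$, starting with the part of the ray before it leaves $B(x,\rho)$. We obtain a subpath of safe sites that reaches distance $r_0\ge d^9$. Its first site is not a defect, so it contains a $P$-good site, by Lemma~\ref{le:defect}.
\end{proof}

\section{Paths that avoid the defects}\label{se:paths}

In this section we construct the set $\Gamma$. The properties we need are the following.

\begin{definition}\label{de:mobile}
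Let $K\in\N$. A set $\Gamma\subset\Z^d$ is \emph{$K$-mobile} if:
\begin{enumerate}
\item for every orientation $P$, every safe, $P$-good site of $\Gamma$ is the start of a $P$-ray in $\Gamma$;
\item there is no $y\in\Gamma$ such that all sites of $B(y,K)$ are marked.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:mobile}
Almost surely, if $\eta$ stabilizes then for some $K$ there is a $K$-mobile set containing an $E_*$-ray.
\end{lemma}

\subsection{Moves}
We begin by filling in the shallowest wells. Fix an orientation $P_*$. Set $g(x):=0$ if $x$ is $P_*$-good, and otherwise set $g(x):=4\kappa(t+1)$, where $t\le15$ is maximal such that $x\in S_t^{P_*}$. Note that $0\le g\le64\kappa$.

We say that $u\colon\Z^d\to\Z$ is \emph{$k$-admissible} at a site $x=(x_1,\dots,x_d)$ if
\begin{equation}\label{eq:adm}
\xi(x)+\Delta(u-g)(x)\le2d-1+\1\{2^k\text{ divides }x_1\}-d^2\cdot\1\{x\in Z_k\}.
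\end{equation}
For example, $\omega+g$ is $k$-admissible outside $Z_k$. The last two terms allow us to neutralize defects at the price of a small loss on a few hyperplanes. Observe that
\begin{equation}\label{eq:down}
\text{if $u$ is $(k+1)$-admissible at $x\notin Y_k$, then it is $k$-admissible at $x$.}
\end{equation}
The \emph{level} of $x$, with respect to $u$, is
\[
U(x):=u(x)-a_{\xi(x)}\in\tfrac1m\Z.
\]
Finally, set $\eps_k:=\sum_{j<k}1/r_j$, and note that $100NL\eps_k\le1$.

The key step is the following deterministic lemma.

\begin{lemma}\label{le:move}
Let $k\ge0$, let $x$ be $k$-safe, and let $u$ be $k$-admissible on $B(x,r_k/20)$. Let $P$ be an orientation such that either $x$ is $P$-good or $P=P_*$, and let $I\subset\{1,\dots,d\}$ with $|I|\le N$. Then there is a $k$-safe site $y\in B(x,r_k/100)$ such that one of the following holds:
\begin{itemize}
\item[$(a)$] $U(y)<U(x)$;
\item[$(b)$] $y$ is $P$-good, there is a $P$-path from $x$ to $y$ of some length $n>k$ on which $U$ is constant, and $|y_i-x_i|\le\eps_kn$ for every $i\in I$.
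\end{itemize}
\end{lemma}

We call the passage from $x$ to $y$ a \emph{$k$-move}. It is a \emph{drop} in case $(a)$, and a \emph{run} of length $n$ in case $(b)$. The proof is by induction on $k$.

\begin{proof}[Proof of Lemma~\ref{le:move} for $k=0$]
We may assume that no neighbour $y$ of $x$ has a lower level. Since $u$ takes integer values, this means that $u(y)-u(x)\ge h(\tau(x,y))$. If $\tau(x,y)\in E_*$, then equality holds only when $U(y)=U(x)$. So let $\nu$ be the number of neighbours $y$ with $\tau(x,y)\in P$ and $U(y)=U(x)$. Then $\xi(x)+\Delta u(x)\ge W_P(x)-\nu$, and~\eqref{eq:adm} gives
\begin{equation}\label{eq:nu}
2d\ge\nu\ge W_P(x)-\Delta g(x)-2d+d^2\cdot\1\{x\in Z_0\}.
\end{equation}
We always have $W_P\ge-2d\kappa$ and $\Delta g\le128d\kappa$. As $\kappa\le3\sqrt d$, it follows that $x\notin Z_0$. By Lemma~\ref{le:defect}, $x$ lies in neither $S_{16}^P$ nor $S_{16}^{P_*}$.

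Suppose that $g(x)=4\kappa(t+1)>0$. Then $x$ has fewer than $\sigma$ neighbours in each of $S_t^{P_*},\dots,S_{15}^{P_*}$, and its other neighbours $y$ satisfy $g(y)\le g(x)-4\kappa$. Hence $-\Delta g(x)\ge7d\kappa$, contradicting~\eqref{eq:nu}.

So $x$ is $P_*$-good, and hence also $P$-good. It therefore has at most $16\sigma$ neighbours that are not $P_*$-good, and at most $16\sigma$ that are not $P$-good. By~\eqref{eq:nu}, the definition of $S_0^P$, and~\eqref{eq:hyp},
\[
\nu\ge\lambda-d-1-20\kappa\sqrt{d\log d}-1024\kappa\sigma>16\sigma+2N,
\]
since $\kappa\le3M/d$ and $A$ is large. Thus one of the neighbours counted by $\nu$ is $P$-good and agrees with $x$ in the coordinates in $I$, and $(b)$ holds with $n=1$.
\end{proof}

\subsection{Climbing out of a well}
The next lemma shows that the defects in $Y_k$ can be ignored, locally, if we are willing to change all levels by up to $r_k^3$.

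\begin{lemma}\label{le:fill}
If $u$ is $(k+1)$-admissible on $B(x,r_k^8)$, then there is a function $\tilde u$ that is $k$-admissible on $B(x,r_k^8)$ and satisfies $u\le\tilde u\le u+r_k^3$.
\end{lemma}

\begin{proof}
Let $T$ be the multiset containing $d^2$ copies of each integer that is the first coordinate of a point of $Y_k\cap B(x,r_k^8)$. By Lemma~\ref{le:sparse}, $|T|\le3Nd^2r_k$. Greedily choose integers $p_t<t<q_t$ for $t\in T$, all distinct and congruent to $2^k$ modulo $2^{k+1}$, such that $t-p_t\le2^{k+2}|T|$ and $q_t-t\ge t-p_t$. Define
\[
\psi(s):=\sum_{t\in T}\min\big\{(s-p_t)_+,\;t-p_t,\;(q_t-s)_+\big\}.
\]
Then $0\le\psi\le2^{k+2}|T|^2\le r_k^3$. The second difference of the summand indexed by $t$ equals $1$ at $p_t$ and $q_t$, is at most $-1$ at $t$, and is non-positive elsewhere. Hence $\tilde u(y):=u(y)+\psi(y_1)$ satisfies
\[
\Delta\tilde u(y)\le\Delta u(y)+\1\{y_1\equiv2^k\bmod2^{k+1}\}-d^2\cdot\1\{y\in Y_k\}
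\]
on $B(x,r_k^8)$, and so is $k$-admissible there.
\end{proof}

In the next two proofs we use the following terminology. Given $x$, fix the centres of a covering of $Y_k\cap B(x,r_{k+1}/20)$ as in Lemma~\ref{le:sparse}. A site is \emph{near} if it is within distance $2r_k^6$ of a centre. A $k$-safe site of $B(x,r_{k+1}/40)$ that is not near is $(k+1)$-safe.

A $k$-move from $y$ is \emph{evasive} if $I$ is chosen to contain, for each centre $z$, an index $i$ with $|y_i-z_i|=\|y-z\|$. An evasive run of length $n$ reduces the distance to each centre by at most $\eps_kn$.

\begin{lemma}\label{le:exit}
Suppose that Lemma~\ref{le:move} holds for $k$. Let $x$ be $k$-safe with $\dist(x,Y_k)\ge r_k^6/2$, and let $u$ be $(k+1)$-admissible on $B(x,r_k^8)$. Then there is a $(k+1)$-safe site $y\in B(x,r_k^7)$ with $U(y)\le U(x)$.
\end{lemma}

\begin{proof}
Write $r=r_k$. We make $k$-moves from $x$, using the orientation $P_*$, and stop at the first site $y$ that is not near. There are fewer than $N$ centres, so all of these moves end within distance $5Nr^6\le r^7$ of $x$, and $y$ is $(k+1)$-safe.

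To begin with we make evasive moves for $u$, until we have either stopped or made $\lfloor r^4\rfloor$ drops. By~\eqref{eq:down}, such a move is available whenever we are at distance at least $r^6/4$ from all centres, and we claim that this is always the case. Indeed, $\Psi_{P_*}$ increases by at most $Lr$ at each drop, and decreases by at least $n$ along a run of length $n$. So at any stage the total length of the runs is at most $5NLr^6+Lr^5\le6NLr^6$. The distance to each centre has therefore decreased by at most
\[
6NLr^6\eps_k+r^5\le r^6/4,
\]
as claimed. If we stop during this phase, then we are done.

Otherwise we reach a site $x'$ with $U(x')\le U(x)-\lfloor r^4\rfloor/m\le U(x)-r^3$. From then on we make $k$-moves for the function $\tilde u$ of Lemma~\ref{le:fill}, whose level function we denote by $\tilde U$. Each move decreases $(\tilde U,\Psi_{P_*})$ lexicographically, and only finitely many sites are near, so we eventually stop. We then have
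\[
U(y)\le\tilde U(y)\le\tilde U(x')\le U(x')+r^3\le U(x).\qedhere
\]
\end{proof}

\subsection{The induction step}

\begin{proof}[Proof of Lemma~\ref{le:move}]
Assume the lemma for $k$, let $x$, $u$, $P$ and $I$ satisfy its hypotheses for $k+1$, and write $r=r_k$. We make $k$-moves from $x$ using the orientation $P$. From near sites we make evasive moves, and from other sites we use the given set $I$. We stop as soon as we have made a drop, or the runs have total length at least $r^8$ and we are at a site that is not near.

Until the first drop, $\Psi_P$ decreases by at least $1$ at each step. So the runs that start within $2r^6$ of a given centre have total length at most $5Lr^6$, and the evasive runs have total length at most $5NLr^6\le r^7$. Each run has length at most $Lr$, so all moves end in $B(x,2r^8)$. Moreover, $x$ is at distance more than $r^6$ from all centres, and so is the endpoint of any move from a site that is not near. Hence every move ends at distance at least
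\[
r^6-5NLr^6\eps_k-r\ge3r^6/4
\]
from all centres. By~\eqref{eq:down}, the required moves are therefore available.

If we stop with a drop, then we apply Lemma~\ref{le:exit} at its endpoint. This gives a $(k+1)$-safe site $y\in B(x,3r^8)$ with $U(y)<U(x)$, so $(a)$ holds. Otherwise we have followed a $P$-path of length $n\ge r^8$, at constant level, to a $(k+1)$-safe and $P$-good site $y$. For each $i\in I$ we have
\[
|y_i-x_i|\le\eps_kn+r^7\le\eps_{k+1}n,
\]
so $(b)$ holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:mobile}]
Let $u=\omega+g$. Safe sites exist almost surely, by Lemma~\ref{le:path}. The levels lie in $\frac1m\Z$ and are bounded below, so there is a least level $U_*$ of a safe site. Set $\Gamma:=\{x\in\Z^d:U(x)=U_*\}$.

Let $x\in\Gamma$ be safe, and suppose that $x$ is $P$-good or $P=P_*$. If $k$ is large then, by~\eqref{eq:far}, $u$ is $k$-admissible on $B(x,r_k/20)$, and every $k$-safe site of this ball is safe. So a $k$-move from $x$ cannot be a drop, and Lemma~\ref{le:move} gives arbitrarily long $P$-paths in $\Gamma$ from $x$. By compactness there is an infinite one, and it is a ray because $\Psi_P$ decreases along it. This proves the first property in Definition~\ref{de:mobile}. Taking $P=P_*$, it also shows that $\Gamma$ contains an $E_*$-ray.

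If all sites of $B(y,K)$ are marked, then $\Delta\omega\le-1$ there, by~\eqref{eq:odometer}. Thus $\omega(x)+|x-y|^2/2d$ is superharmonic on $B(y,K)$, and the minimum principle gives $\omega(y)\ge K^2/2d$. Since $\omega\le U_*+\max_ca_c$ on $\Gamma$, the second property holds for all large $K$.
\end{proof}

\section{Nucleation}\label{se:nucleation}

In this section we prove that, almost surely, no mobile set contains an $E_*$-ray. Fix $K\in\N$. Constants may now depend on $d$, $\delta$, $K$ and the law of $\xi$. The following lemma says that a ray in a mobile set can always be made to escape from the unresolved ties of a partial orientation.

\begin{lemma}\label{le:steer}
For every partial orientation $(D,E)$ of dimension $n$, there is a test of rank $n$ with the following property. Suppose that $\Gamma$ is $K$-mobile, that $x$ passes at scale $R$, and that there is a $(D\cup E)$-ray in $\Gamma$ from $x$. Then some $(D\cup E)$-ray in $\Gamma$ from $x$ takes a step with type in $D$ before leaving $B(x,R)$.
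\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$ then, by~\eqref{eq:flat}, the conclusion holds whenever $R\ge m$. So let $n\ge1$, and write $V=V(E)$ and $\beta=2|E|+6$. Let $F$ be a test of rank $n-1$ that serves both in Lemma~\ref{le:path} and for each of the finitely many partial orientations of dimension less than $n$.

Suppose that there is a $(D\cup E)$-ray in $\Gamma$ from $x$, but that the conclusion fails for some $R$. Let $X$ be the set of sites visited by such rays before they leave $B(x,R)$. Each site of $X$ is reached from $x$ by an $E$-path, and so lies within distance $m$ of $x+V$. We show first that one can move within $X$ in any direction.

\begin{claim}\label{cl:step}
There is a constant $\rho_0$ such that the following holds for all $\rho\ge\rho_0$. Let $y\in X$, and suppose that every site of $B(y,\rho^\beta)$ lies in $B(x,R)$ and passes $F$ at scale $\rho$. Then for every unit vector $v\in V$ there exists $y'\in X\cap B(y,\rho^\beta)$ with $\<v,y'-y\>\le-1$.
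\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:step}]
Let $b$ be given by Lemma~\ref{le:refine}. By the pigeonhole principle, there is $1\le j\le|E|+1$ such that no increment of $(v,b)$ on $E$ has absolute value in $(\rho^{-2j-2},\rho^{-2j}]$. Call a type in $E$ \emph{small} if its increment has absolute value at most $\rho^{-2j-2}$. Let $(v',b')$ be the orthogonal projection of $(v,b)$ onto the subspace of $V\times\R^\C$ on which the increments of all small types vanish.

There are only finitely many such subspaces, so $(v',b')$ is within $O(\rho^{-2j-2})$ of $(v,b)$. Hence $v'\ne0$, and the increments of the remaining types keep their signs and have absolute value at least $\rho^{-2j}/2$. Let $(D',E')=(D\cup E^-,E')$ be the resulting partial orientation, which has dimension less than $n$.

By~\eqref{eq:complete}, there is an orientation $P\subset D'\cup E'$. Follow a ray that witnesses $y\in X$ onwards from $y$. By Lemma~\ref{le:path}, it visits a safe, $P$-good site $y_0$ before leaving $B(y,\rho)$. Then $y_0\in X$, and since $\Gamma$ is mobile there is a $(D'\cup E')$-ray in $\Gamma$ from $y_0$.

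Set $\ell=\rho^{2j+2}$. We construct $y_1,\dots,y_\ell\in X$, each the start of a $(D'\cup E')$-ray in $\Gamma$, with $\|y_{i+1}-y_i\|\le\rho$. Since $(\ell+1)\rho\le\rho^\beta$, the construction takes place in $B(y,\rho^\beta)$. Given $y_i$, the induction hypothesis provides a $(D'\cup E')$-ray in $\Gamma$ from $y_i$ that takes a step in $D'$ before leaving $B(y_i,\rho)$. Let $y_{i+1}$ be the endpoint of the first such step. As $D'\cup E'\subset D\cup E$, this ray extends the path from $x$ to $y_i$ to a $(D\cup E)$-ray. So $y_{i+1}\in X$, and by our assumption the step is not in $D$. It is therefore in $E^-$.

It follows that the function $z\mapsto\<v',z\>+b'_{\xi(z)}$ decreases by at least $\ell\rho^{-2j}/2=\rho^2/2$ from $y_0$ to $y_\ell$. Since $b'$ is bounded,
\[
\<v,y_\ell-y\>\le-\rho^2/2+O\big(\rho^{-2j-2}\cdot\ell\rho\big)+O(\rho)\le-1,
\]
and we may take $y'=y_\ell$.
\end{proof}

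We next define the new test, which provides a marked target to steer towards. Call a point $z\in\R^d$ \emph{$\rho$-clean} if $F(y,\rho)$ holds for all sites $y\in B(z,(2\rho)^{4\beta})$. Increasing $\rho_0$ if necessary, we may assume that each $z$ is $\rho$-clean for all $\rho\ge\rho_0$ with probability at least $1/2$. Set $s_0:=\rho_0^{3\beta}$. Fix a unit vector $w\in V$ and a small constant $\theta>0$, and call the points $x+i\sqrt R\,w$, for integers $1\le i\le\sqrt R/4$, the \emph{candidates}.

For small $R$ let $F'(x,R)$ be empty. For large $R$ let it be the event that:
\begin{itemize}
\item some candidate $z$ is $\rho$-clean for all $\rho_0\le\rho\le R^\theta$, and every site of $B(z,s_0+dm+K)$ has a mark of kind $n$; and
\item every point of $B(x,R)$ is $\rho$-clean for all $R^\theta\le\rho\le R$.
\end{itemize}
The marks of kind $n$ are independent of $F$, so each candidate satisfies the first condition with probability bounded away from zero. If $\theta$ is small enough, then these events depend on disjoint sets of sites, and so the first condition fails with probability $e^{-\Omega(\sqrt R)}$. By a union bound, the probability that the second fails decays faster than every power of $R$. Thus $F'$ is a test of rank $n$.

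Finally, suppose that $x$ passes $F'$ at scale $R$; we shall derive a contradiction. Let $z$ be the candidate given by $F'(x,R)$. By the second condition, at scales $R$ and above, $z$ is $\rho$-clean for all $\rho\ge\rho_0$. Let $\Pi$ be the orthogonal projection onto $V$, and choose $y\in X$ to minimize $s:=|\Pi(y-z)|$. Since $x\in X$ and $z\in x+V$, we have $s\le R/4$ and $\|y-z\|\le s+dm$.

If $s<s_0$ then all sites of $B(y,K)$ are marked, which is impossible since $y\in\Gamma$. So choose $\rho\ge\rho_0$ with $\rho^{3\beta}\le s<(2\rho)^{3\beta}$. The ball $B(y,\rho^\beta)$ is contained in $B(x,R)$. It is also contained in $B(z,(2\rho)^{4\beta})$, so all of its sites pass $F$ at scale $\rho$. Claim~\ref{cl:step}, with $v=\Pi(y-z)/s$, now gives $y'\in X$ with
\[
|\Pi(y'-z)|^2\le s^2-2s+d\rho^{2\beta}<s^2.
\]
This contradicts the choice of $y$, and proves the lemma.
\end{proof}

The main theorem now follows.

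\begin{proof}[Proof of Theorem~\ref{th:main}]
For each $K\in\N$, apply Lemma~\ref{le:steer} to the partial orientation $(\emptyset,E_*)$. Almost surely, every site passes each of the resulting tests at some scale. Since $D=\emptyset$, the conclusion of the lemma can never hold. So, almost surely, there is no $K$ for which a $K$-mobile set contains an $E_*$-ray. By Lemma~\ref{le:mobile}, $\eta$ almost surely explodes.
\end{proof}

\section{Open problems}\label{se:open}

Theorem~\ref{th:main} does not cover laws whose mean is carried by rare, enormous piles, because the neighbours of a site then no longer form a representative sample. We expect the conclusion to hold for them too.

\begin{conjecture}
For every $\eps>0$ and all sufficiently large $d$, every i.i.d.\ sandpile on $\Z^d$ with $\Pr(\eta(0)\ge2d)>0$ and $\Ex[\eta(0)]\ge(1+\eps)d$ almost surely explodes.
\end{conjecture}

The error term in Corollary~\ref{co:main} comes from the fluctuations of $W_P$, and we do not believe that it is sharp. It may be possible to reduce it by allowing the phases and orientations to depend on the heights in a neighbourhood of each site. In view of the density conjecture, the natural guess is the following.

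\begin{conjecture}
$\lambda_c(\Z^d)=d+O(1)$ as $d\to\infty$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BTW} P.~Bak, C.~Tang and K.~Wiesenfeld, \emph{Self-organized criticality: an explanation of the $1/f$ noise}, Phys. Rev. Lett. \textbf{59} (1987), 381--384.

\bibitem{BBMS} P.~Balister, B.~Bollob\'as, R.~Morris and P.~Smith, \emph{Universality for monotone cellular automata}, arXiv:2203.13806.

\bibitem{BBMSupper} P.~Balister, B.~Bollob\'as, R.~Morris and P.~Smith, \emph{The critical length for growing a droplet}, arXiv:2203.13808.

\bibitem{BBM} J.~Balogh, B.~Bollob\'as and R.~Morris, \emph{Majority bootstrap percolation on the hypercube}, Combin. Probab. Comput. \textbf{18} (2009), 17--51.

\bibitem{BDMS} B.~Bollob\'as, H.~Duminil-Copin, R.~Morris and P.~Smith, \emph{Universality for two-dimensional critical cellular automata}, Proc. Lond. Math. Soc. \textbf{126} (2023), 620--703.

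\bibitem{BSU} B.~Bollob\'as, P.~Smith and A.~Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. \textbf{24} (2015), 687--722.

\bibitem{DMVZ} R.~Dickman, M.~A.~Mu\~noz, A.~Vespignani and S.~Zapperi, \emph{Paths to self-organized criticality}, Braz. J. Phys. \textbf{30} (2000), 27--41.

\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. \textbf{78} (2012), 731--764.

\bibitem{vE} A.~C.~D.~van Enter, \emph{Proof of Straley's argument for bootstrap percolation}, J. Stat. Phys. \textbf{48} (1987), 943--945.

\bibitem{FLP} A.~Fey, L.~Levine and Y.~Peres, \emph{Growth rates and explosions in sandpiles}, J. Stat. Phys. \textbf{138} (2010), 143--159.

\bibitem{FLW} A.~Fey, L.~Levine and D.~B.~Wilson, \emph{Driving sandpiles to criticality and beyond}, Phys. Rev. Lett. \textbf{104} (2010), 145703.

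\bibitem{FMR} A.~Fey, R.~Meester and F.~Redig, \emph{Stabilizability and percolation in the infinite volume sandpile model}, Ann. Probab. \textbf{37} (2009), 654--675.

\bibitem{FR} A.~Fey-den Boer and F.~Redig, \emph{Organized versus self-organized criticality in the abelian sandpile model}, Markov Process. Related Fields \textbf{11} (2005), 425--442.

\bibitem{Gacs} P.~G\'acs, \emph{Reliable computation with cellular automata}, J. Comput. System Sci. \textbf{32} (1986), 15--78.

\bibitem{GH} J.~Gravner and A.~E.~Holroyd, \emph{Polluted bootstrap percolation with threshold two in all dimensions}, Probab. Theory Related Fields \textbf{175} (2019), 467--486.

\bibitem{GM} J.~Gravner and E.~McDonald, \emph{Bootstrap percolation in a polluted environment}, J. Stat. Phys. \textbf{87} (1997), 915--927.

\bibitem{HJL} R.~D.~Hough, D.~C.~Jerison and L.~Levine, \emph{Sandpiles on the square lattice}, Comm. Math. Phys. \textbf{367} (2019), 33--87.

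\bibitem{LP} L.~Levine and Y.~Peres, \emph{The looping constant of $\Z^d$}, Random Structures Algorithms \textbf{45} (2014), 1--13.

\bibitem{Morris} R.~Morris, \emph{Bootstrap percolation, and other automata}, European J. Combin. \textbf{66} (2017), 250--263.

\bibitem{Sch} R.~H.~Schonmann, \emph{On the behavior of some cellular automata related to bootstrap percolation}, Ann. Probab. \textbf{20} (1992), 174--193.

\end{thebibliography}

\end{document}
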